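# Sharp depinning velocities for a vortex in a two-dimensional superfluid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive from the Gross–Pitaevskii equation, with no fitted parameter, the flow velocity that detaches a vortex from a Gaussian pinning site. The core keeps its finite size. The only small parameter is the energy $\alpha$ of the site in the vortex-free fluid, which covers low sites of any fixed width and narrow sites of arbitrary height. We prove a law of motion with error $O(\alpha\ln\alpha^{-1})$ and deduce two distinct, sharp thresholds. A suddenly imposed flow depins the vortex at a velocity set by the steepest chord of a smoothed core profile. An optimally accelerated flow does so at a velocity set by the steepest tangent. Below threshold the vortex stays pinned for a time $e^{c/\alpha}$. The thresholds saturate with the height of a narrow site and are not monotonic in the width of a low one.

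## 1 Introduction

Defects in an ordered medium are drawn to places where the order is already weak. In a superfluid this pins quantized vortices to impurities and rough walls. In the crust of a neutron star, pinned vortices store a rotational lag whose release is thought to cause glitches [2, 3]. The basic input to models of this process is the flow velocity at which one vortex leaves one site.

Schwarz [4] computed this velocity for a vortex filament. Freire [5] treated an impenetrable disc and Stockdale et al. [6] a wide barrier, each using a point-vortex description with a core-scale length inserted by hand. Davis et al. [7] simulated a vortex dragged by a laser beam. Liu et al. [1] simulated a Gaussian site of height $V_0$ and width $w$. For $0.5\le V_0\le3.5$ and $1\le w\le3.5$, in units of the interaction energy, healing length and sound speed, they fitted

$$v_c=0.1039\,\ln[1+(0.7581\,w+1.188)V_0].\tag{1}$$

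They also observed that the threshold is higher for a slowly accelerated flow than for a sudden one, and that comparing the energies of pinned and free vortices predicts neither.

Rigorous laws of motion are known when the core is much smaller than every other length, both in a uniform fluid [8, 9] and on a smooth background [10, 11]. These do not apply to a site as small as the core, for which we know of no proof of a depinning threshold.

Here we give such a proof. Let $N(r)$ be the density of a free vortex averaged over the normalized Gaussian of width $w$, centred a distance $r$ from the vortex. Put

$$K_{\rm s}(w)=\max_{r>0}\frac{N(r)-N(0)}{r},\qquad K_{\rm m}(w)=\max_{r>0}N'(r).\tag{2}$$

For a small site, the threshold $v_{\rm s}$ for a sudden flow and the largest velocity $v_{\rm m}$ attainable by accelerating the flow are

$$v_{\rm s,m}=\frac{V_0w^2\,K_{\rm s,m}(w)}{2+V_0w^2\,e^{2w^2}E_1(2w^2)}\,[1+o(1)],\tag{3}$$

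where $E_1$ is the exponential integral. The precise statements are Theorem 2 and Proposition 3.

Several ingredients are familiar. Averaging a weak potential over the core is standard in the theory of flux pinning [13], and the logarithmic renormalization of a narrow potential is standard for planar Bose gases [14]. Chords and tangents also distinguish sudden from slow loading of a mechanical oscillator. Our proof uses the coercivity estimate of Gravejat, Pacherie and Smets [12], the energy splitting of Lassoued and Mironescu [15], and modulation arguments of the kind used for solitons [16]. The main new step is a corrected momentum, which determines the pinning force uniformly in $V_0$.

Section 2 sets up the model and Sec. 3 proves the law of motion. Section 4 derives the thresholds and the phase diagram, and Sec. 5 summarizes the results and their limits.

## 2 Theoretical Formalism

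### 2.1 Gross–Pitaevskii Theory

We work on the whole plane without damping, in the frame of the site:

$$i(\partial_t+\mathbf v\cdot\nabla)\psi=\mathcal H(\psi)+V\psi,\qquad \mathcal H(\psi)=-\tfrac12\Delta\psi+(|\psi|^2-1)\psi.\tag{4}$$

Here $V=V_0e^{-|x|^2/w^2}$ and $\mathbf v=-v(t)\mathbf e_2$. For constant $v$, multiplying $\psi$ by $e^{i\mathbf v\cdot x}$ gives the phase-imprinted flow of [1]. We write $x^\perp=(-x_2,x_1)$, $\langle f,g\rangle=\operatorname{Re}\int f\bar g$ and $j(\psi)=\operatorname{Im}(\bar\psi\nabla\psi)$. The disc of radius $r$ about the origin is $B_r$.

The free vortex $Q=\rho(r)e^{i\theta}$ solves $\mathcal H(Q)=0$. Its density $n=\rho^2$ satisfies [19]

$$\rho'>0,\qquad 1-n=\tfrac1{2r^2}+O(r^{-4}),\qquad n'=O(r^{-3}).$$

We set $Q_a=Q(\cdot-a)$ and $n_a=|Q_a|^2$. The size of a perturbation $z$ of $Q$ is measured by

$$d(z)=\Big(\int|\nabla(z\bar Q)|^2+(1-n)|\nabla z|^2\Big)^{1/2}+\big\||Q+z|^2-n\big\|_2 .$$

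We use two results of [12] (Propositions 1 and 6 and the embeddings proved there), rescaled to our units.

**(a)** If $d(z)<\infty$, the energy $\int_{B_r}\frac12|\nabla\psi|^2+\frac12(1-|\psi|^2)^2$ of $\psi=Q+z$, minus that of $Q$, has a limit $\mathcal E(\psi)$ as $r\to\infty$. This class of fields and $\mathcal E$ are invariant under translations and phase shifts. The first term of $d(z)$ controls the local $H^1$ norms of $z$.

**(b)** For a fixed radial cutoff $\chi_0$, let $\zeta_1=\chi_0\partial_1Q$, $\zeta_2=\chi_0\partial_2Q$ and $\zeta_3=i\chi_0Q$. There are $\kappa,\delta_0>0$ such that $\mathcal E(Q+z)\ge\kappa\,d(z)^2$ whenever $d(z)\le\delta_0$ and all $\langle z,\zeta_i\rangle$ vanish.

Suppose instead that $|\langle z,\zeta_i\rangle|\le\ell$, with $\ell$ and $d(z)$ small. Subtracting a combination of the $\zeta_i$ of size $O(\ell)$ restores orthogonality. Since $\mathcal H(Q)=0$, this changes $\mathcal E$ by $O(\ell d+\ell^2)$. Hence

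$$\mathcal E(Q+z)\ge\tfrac\kappa2\,d(z)^2-C\ell^2.\tag{5}$$

Also $\nabla(z\bar Q)\in L^2$, so the Poincaré inequality on dyadic discs gives

$$\|z\|_{H^1(y+B_1)}\le C\,d(z)\ln(2+|y|).\tag{6}$$

For $g\in H^1$, direct expansion gives

$$\mathcal E(Q+g)=\int\tfrac12|\nabla g|^2-(1-n)|g|^2+\tfrac12\big(|Q+g|^2-n\big)^2.\tag{7}$$

Put $\mathcal E_V=\mathcal E+\int V|\psi|^2$. In the frame of the fluid the advection term disappears and the potential moves, so

$$\dot{\mathcal E}_V=\mathbf v\cdot\mathbf f,\qquad \mathbf f=\int|\psi|^2\nabla V.\tag{8}$$

In that frame, data in $Q+H^2$ give a unique global solution $Q+g$ with $g\in C(\mathbb R;H^2)$, by the standard argument (cf. [17]). Indeed, $\frac{d}{dt}\|g\|_2\le C+C\||Q+g|^2-n\|_2$, which together with (7) and (8) bounds $\|g\|_{H^1}$. The Brezis–Gallouet inequality [18] then bounds $\|g\|_{H^2}$.

### 2.2 The Pinning Site

The vortex-free state $\eta=1-h$ is the minimizer in

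$$\alpha=\min_{\eta\in1+H^1}\int\tfrac12|\nabla\eta|^2+V\eta^2+\tfrac12(1-\eta^2)^2 .$$

It is radial, $0<\eta\le1$, and $h=O(e^{-|x|})$ for each fixed site. The number $\alpha$ is the energy called $\alpha_{\rm ps}$ in [1], at zero flow. With $q=V\eta$,

$$-\tfrac12\Delta h+\eta(1+\eta)h=q,\qquad\text{that is,}\qquad (-\tfrac12\Delta+2)h=q+3h^2-h^3.\tag{9}$$

Define

$$U(a)=\int q\,n_a,\qquad N(a)=\int p_w\,n_a,\qquad p_w=\frac{e^{-|x|^2/w^2}}{\pi w^2},$$

with $N=n$ when $w=0$. Both functions are radial.

From now on $w\le w_0$ and $\alpha$ is small. **No constant, including those implied by $\lesssim$ and $O(\cdot)$, depends on $V_0$, $w$ or $\alpha$.**

**Lemma 1.**

1. $V\lesssim\alpha e^{-|x|}$ for $|x|\ge1$.
2. $\|h\|_{H^1}\lesssim\sqrt\alpha$ and $\int q=\alpha+O(\alpha^3)$.
3. The norms $\|e^{|x|/2}h\|_p$ for $1\le p<\infty$, $\|e^{|x|/2}\nabla h\|_{4/3}$ and $\|h\|_{H^1(B_3\setminus B_2)}$ are $O(\alpha)$.
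4. If $\alpha\to0$ and $w\to w_*$, then $U/\alpha$ and its derivatives converge uniformly to those of $N$ at $w=w_*$.

*Proof.* On $B_b$ the energy density is at least $\frac12h^2+V(b)(1-h)^2\ge V(b)/[1+2V(b)]$. Thus, for fixed $b$ and small $\alpha$,

$$V(b)\lesssim\alpha/b^2.\tag{10}$$

Taking $b=1$ and using the Gaussian form of $V$ gives part 1.

The definition of $\alpha$ gives $\|h\|_{H^1}^2\le2\alpha$. Multiplying (9) by $h$ gives $\alpha=\int q+\frac12\int(1+\eta)h^3$. In particular $\int e^{|x|/2}q\lesssim\alpha$.

Let $G$ be the kernel of $(-\frac12\Delta+2)^{-1}$. Then $e^{|x|/2}G\in L^p$ for $p<\infty$, and $e^{|x|/2}\nabla G\in L^p$ for $p<2$. By (9) and Young's inequality,

$$\|e^{|x|/2}h\|_2\lesssim\alpha+\|h\|_2\,\|e^{|x|/2}h\|_2,$$

and the last term can be absorbed. The right side of the second equation in (9) therefore has weighted $L^1$ norm $O(\alpha)$. This gives the weighted bounds in part 3 and completes part 2. Outside $B_1$ the same right side is $O(\alpha)$ in $L^2$, and $\nabla G$ is bounded away from the origin. This gives the bound on the annulus.

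If $w_*>0$, then (10) forces $V_0\to0$, and $q/\alpha\to p_{w_*}$ in $L^1$. If $w_*=0$, then $\int_{|x|>b}q\le\pi w^2V(b)=o(\alpha)$ for each $b>0$. In either case part 4 follows, since all derivatives of $n$ are bounded. ∎

### 2.3 Initialization and Vortex Position

We take $\psi(0)=f(r)e^{i\theta}\in Q+H^2$ with $f\ge0$ and $\mathcal E_V(\psi(0))\le\mathcal E_V(\eta Q)$. This includes $\eta Q$ itself. It also includes the axisymmetric vortex of least energy, which corresponds to the imaginary-time preparation in [1].

A *protocol* is a Lipschitz function $u(\tau)$, $\tau\ge0$, equal to a constant $u_f>0$ for $\tau\ge\tau_f$. It defines the flow through

$$v(t)=\frac{\alpha}{2\pi}u(\tau),\qquad\tau=\frac{\alpha t}{2\pi}.$$

The *sudden* protocol is $u\equiv u_f$.

We decompose the solution as

$$\Psi:=e^{-i\varphi}\psi=\eta Q_a+z=Q_a+\varepsilon,\qquad\varepsilon=z-hQ_a.\tag{11}$$

The position $a(t)$ and phase $\varphi(t)$ are fixed by

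$$\langle\varepsilon,\eta\,\zeta_i(\cdot-a)\rangle=0,\qquad i=1,2,3.\tag{12}$$

Put $\delta=d(z(\cdot+a))$ and $\sigma=\delta+\alpha$.

At $t=0$, symmetry gives (12) with $a=0$ and $\varphi=0$. Moreover, integration by parts gives

$$\mathcal E(fe^{i\theta})=\tfrac12\int n|\nabla(f/\rho)|^2+(f^2-n)^2,$$

and this is $O(\alpha)$ by the first statement of Lemma 2 below. Hence $\|f-\rho\|_2^2\lesssim\sqrt\alpha$, and (7) gives $\delta(0)\lesssim\alpha^{1/4}$.

The Jacobian of (12) in $(a,\varphi)$ differs by $O(\sigma)$ from a fixed invertible diagonal matrix. So $a$ and $\varphi$ are $C^1$, and $\delta$ is continuous, as long as $\delta$ stays below a small constant and $|a|\le r_1$. All lemmas below refer to such times, and constants may depend on $w_0$, $r_1$ and the protocol. By (6) and Lemma 1, on any fixed disc $B$,

$$\|\varepsilon\|_{L^4(B)}+\|\varepsilon\|_{H^1(B_3\setminus B_2)}\lesssim\sigma,\qquad\|\varepsilon\|_{H^1(B)}^2\lesssim\delta^2+\alpha.\tag{13}$$

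## 3 Depinning Dynamics

Introduce the tilted landscape

$$H(a,t)=U(a)+2\pi v(t)\,a_1,$$

whose second term is the potential of the Magnus force. Let $A_\alpha(\tau)$ solve

$$A_\alpha'=-\big(\nabla U(A_\alpha)/\alpha+u\,\mathbf e_1\big)^\perp,\qquad A_\alpha(0)=0.\tag{14}$$

**Theorem 1.** *Fix $w_0$, a protocol and $T>0$, and put $\Lambda=\ln(1/\alpha)$. For every site with $w\le w_0$ and $\alpha$ small enough, the decomposition (11) exists for $0\le\tau\le T$, and*

$$|a(t)-A_\alpha(\tau)|\lesssim\alpha\Lambda,\qquad\delta^2\lesssim\alpha^2\Lambda,\qquad\mathcal E_V(\psi)-U(a)\lesssim\alpha^2\Lambda.$$

### 3.1 Vortex Energy

**Lemma 2.** *We have $\mathcal E_V(\eta Q_a)=U(a)+O(\alpha^2)$ and $\mathcal E_V(\psi)\ge U(a)+c\sigma^2-C\alpha^2$.*

*Proof.* The equation for $\eta$ gives the splitting [15]

$$\mathcal E_V(\eta Q_a)=\alpha+\tfrac12\int(\eta^2-1)|\nabla Q_a|^2+(\eta^4-1)(1-n_a)^2 .$$

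The equation for $Q$ gives $|\nabla Q|^2+2(1-n)^2=(-\frac12\Delta+2)(1-n)$. By Lemma 1 and (9),

$$\mathcal E_V(\eta Q_a)=\alpha-\int(1-n_a)(-\tfrac12\Delta+2)h+O(\alpha^2)=\alpha-\int q(1-n_a)+O(\alpha^2).$$

This is the first claim, since $\int q=\alpha+O(\alpha^3)$.

Next write $\Psi=(Q_a+z)-hQ_a$ and expand:

$$\mathcal E_V(\psi)=\mathcal E(Q_a+z)+\mathcal E_V(\eta Q_a)+\int V|z|^2+\langle z,\Delta(hQ_a)+2qQ_a\rangle+O\Big(\int h(|z|+|z|^3)\Big).$$

By (9),

$$\Delta(hQ_a)+2qQ_a=2\eta(1+\eta)hQ_a+2\nabla h\cdot\nabla Q_a+h\Delta Q_a.$$

So the last two terms in the expansion are $O(\alpha\delta)$, by (6) and Lemma 1. The term $\int V|z|^2$ is nonnegative. Finally, (12) gives $\langle z,\zeta_i(\cdot-a)\rangle=O(\alpha)$, so (5) applies with $\ell=O(\alpha)$. ∎

### 3.2 Momentum Balance

The total momentum need not converge, so we cut it off at a radius $R$, with $r_1+2\le R\le e^{1/\alpha}$. The next lemma is related to Lemma 1 of [12].

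**Lemma 3.** *If $Z$ is smooth, divergence-free and supported in $B_{3R}$, then*

$$\Big|\int Z\cdot[j(\psi)-j(Q_a)]\Big|\lesssim\|Z\|_\infty\,\sigma\sqrt{\ln R}.$$

*Proof.* Normalize $\|Z\|_\infty=1$ and drop the subscript $a$. Replacing $\Psi$ by $\tilde\psi=Q+z$ changes the integral by $-2\langle ihQ,Z\cdot\nabla\tilde\psi\rangle+\int h^2Z\cdot j(Q)=O(\alpha)$.

Put $g=z\bar Q$ and $W=1+g$. Direct calculation gives

$$j(\tilde\psi)-j(Q)=j(W)+(|\tilde\psi|^2-n)j(Q)+(1-n)[j(\tilde\psi)-j(Q)-\nabla\operatorname{Im}g]-\operatorname{Im}g\,\nabla n.$$

The second term has norm $O(\delta\sqrt{\ln R})$ in $L^1(B_{3R})$, by the Cauchy–Schwarz inequality. The last two are $O(\delta)$ in $L^1(\mathbb R^2)$, by (6) and the inequality $|Q||\nabla z|\le|\nabla g|+|z||\nabla Q|$.

For the first term, note that $|W|^2-1=|\tilde\psi|^2-n-(1-n)|z|^2$. Thus $\|\nabla W\|_2+\||W|^2-1\|_2\lesssim\delta$. Let $W_1$ be $W$ mollified on unit scale. Then

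$$\|W-W_1\|_2+\|\nabla W_1\|_2+\|\nabla W_1\|_\infty+\||W_1|-1\|_2\lesssim\delta.$$

For small $\delta$ this forces $\frac12\le|W_1|\le2$, so $W_1=|W_1|e^{i\vartheta}$ globally. Hence

$$j(W)=\nabla\big[\vartheta+\operatorname{Im}\big(\bar W_1(W-W_1)\big)\big]+(|W_1|^2-1)\nabla\vartheta+\operatorname{Im}\big[(\bar W-\bar W_1)\nabla(W+W_1)\big].$$

The gradient integrates to zero against $Z$, and the other terms are $O(\delta^2)$ in $L^1$. ∎

For a smooth, compactly supported field $Z$, the operator $D_Z=Z\cdot\nabla+\frac12\operatorname{div}Z$ is antisymmetric, and $\int Z\cdot j(\psi)=\langle i\psi,D_Z\psi\rangle$. Equation (4) therefore gives

$$\frac{d}{dt}\int Z\cdot j(\psi)=T_Z(\psi)+\int V\operatorname{div}(Z|\psi|^2)-2\langle i\mathbf v\cdot\nabla\psi,D_Z\psi\rangle.\tag{15}$$

The stress term is

$$T_Z(\psi)=2\langle\mathcal H(\psi),D_Z\psi\rangle=\int\partial_lZ^k\operatorname{Re}(\partial_k\bar\psi\,\partial_l\psi)+\tfrac14\nabla\operatorname{div}Z\cdot\nabla|\psi|^2+\tfrac12|\psi|^4\operatorname{div}Z .\tag{16}$$

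Fix a smooth radial $\chi$ equal to $1$ on $B_2$ and supported in $B_3$. Put

$$Z_k=\nabla^\perp\big[\chi(x/R)\,x^\perp\cdot\mathbf e_k\big],\qquad\Pi_k=\int Z_k\cdot j(\psi),\qquad X=\frac{\Pi^\perp}{2\pi}.$$

The field $Z_k$ is divergence-free and equals $\mathbf e_k$ on $B_{2R}$, and $|\nabla Z_k|\lesssim1/R$.

**Lemma 4.** *With $F=\mathcal E_V+2\pi vX_1$,*

$$|X-a|\lesssim\sigma\sqrt{\ln R}+R^{-1},\qquad\dot F=2\pi\dot vX_1+O(R^{-1}).$$

*Proof.* The vorticity $\operatorname{curl}j(Q)=n'/r$ is radial, is $O(r^{-4})$, and has integral $2\pi$. So $\int Z_k\cdot j(Q_a)=-2\pi a^\perp_k+O(R^{-1})$, and Lemma 3 gives the first claim.

We have $|Q_a||\nabla\tilde\psi|\le|\nabla(\tilde\psi\bar Q_a)|+|\tilde\psi||\nabla Q_a|$, and the integral of $|\tilde\psi|^2$ over $B_{3R}$ is $O(R^2)$. So $\nabla\psi$ is bounded in $L^2(B_{3R}\setminus B_{2R})$, and

$$T_{Z_k}(\psi)=O(R^{-1}).\tag{17}$$

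Next,

$$-2\langle i\mathbf v\cdot\nabla\psi,Z_k\cdot\nabla\psi\rangle=-\int(\mathbf v^\perp\cdot Z_k)\operatorname{curl}j(\psi)=-2\pi\mathbf v^\perp_k+O(R^{-1}).\tag{18}$$

Here we integrated by parts and applied Lemma 3 to $\nabla^\perp(\mathbf v^\perp\cdot Z_k)$, which is $O(\alpha/R)$.

By Lemma 1 the potential term in (15) is $-\mathbf f_k+O(R^{-1})$. Thus $\dot\Pi=-\mathbf f-2\pi\mathbf v^\perp+O(R^{-1})$. Since $F=\mathcal E_V+\mathbf v\cdot\Pi$, the force $\mathbf f$ cancels against (8). ∎

### 3.3 The Pinning Force

The force $\mathbf f$ contains $\nabla V$, which is not bounded in terms of $\alpha$. We avoid it by testing the equation against functions carrying a factor $\eta$.

Let $L$ be the linearization of $\mathcal H$ at $Q_a$, which is symmetric. Equation (4) reads

$$i\varepsilon_t=\mathcal H(\Psi)+V\Psi+\dot\varphi\Psi-i\mathbf v\cdot\nabla\Psi+i\dot a\cdot\nabla Q_a.\tag{19}$$

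**Lemma 5.** *For $\zeta$ bounded in $C^2$ and supported in a fixed disc,*

$$\langle\mathcal H(\Psi)+V\Psi,\eta\zeta\rangle=\langle\varepsilon,L\zeta\rangle+\langle qQ_a,\zeta\rangle+O(\sigma^2).\tag{20}$$

*Moreover, $|\dot a|+|\dot\varphi|\lesssim\sigma$.*

*Proof.* The left side of (20) is $\langle\mathcal H(\Psi),\zeta\rangle-\langle\mathcal H(\Psi),h\zeta\rangle+\langle Q_a+\varepsilon,q\zeta\rangle$. By (13), the first term is $\langle\varepsilon,L\zeta\rangle+O(\sigma^2)$.

Since $\mathcal H(\Psi)=-\frac12\Delta\varepsilon+O(|\varepsilon|+|\varepsilon|^3)$, equation (9) and Lemma 1 give

$$\langle\mathcal H(\Psi),h\zeta\rangle=\langle\varepsilon,-\tfrac12\Delta(h\zeta)\rangle+O(\alpha\sigma)=\langle\varepsilon,q\zeta\rangle+O(\alpha\sigma).$$

The two terms $\langle\varepsilon,q\zeta\rangle$ cancel, which proves (20).

Now differentiate (12), using (19) and (20). This gives a linear system for $(\dot a,\dot\varphi)$ whose matrix is the Jacobian of Sec. 2.3 and whose right side is $O(\sigma)$. ∎

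**Lemma 6.** *There is a function $Y(t)$ with $|Y-X|\lesssim\sigma$ and*

$$2\pi\dot Y=-\nabla H(a,t)^\perp+O(\sigma^2+R^{-1}).$$

*Proof.* Fix $k$, and put $D=D_{\chi\mathbf e_k}$ and $\zeta=DQ_a$. Define $Y=M^\perp/2\pi$, where

$$M_k=\int(Z_k-\chi\mathbf e_k)\cdot j(\psi)+\int\chi\,j_k(Q_a)+2\langle i\varepsilon,\eta\zeta\rangle.$$

Thus the momentum near the site is replaced by a weighted linearization. We have $M_k-\Pi_k=-\int\chi j_k(\varepsilon)-2\langle i\varepsilon,h\zeta\rangle$, which is $O(\sigma)$ by (13).

We differentiate the three terms of $M_k$. In the rest of this proof, $\simeq$ means equality up to $O(\sigma^2+R^{-1})$.

*First term.* We use (15). By (16), $T_{\chi\mathbf e_k}$ involves only the annulus $B_3\setminus B_2$, where $\varepsilon=O(\sigma)$ in $H^1$. It vanishes at $\varepsilon=0$, and its linear part is $2\langle\varepsilon,L\zeta\rangle$. With (17), the stress therefore contributes $\simeq-2\langle\varepsilon,L\zeta\rangle$.

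The potential term involves only $|x|\ge2$. By Lemma 1 it is $\simeq\int q\,\partial_k[(1-\chi)n_a]$.

The advection term is (18) plus $2\langle i\mathbf v\cdot\nabla\Psi,D\Psi\rangle$. In the latter, the parts linear in $\varepsilon$ are $O(\alpha\sigma)$ after integration by parts, and the quadratic part is $O(\alpha\delta^2+\alpha^2)$ by (13). So the derivative of the first term is

$$\simeq-2\langle\varepsilon,L\zeta\rangle+\int q\,\partial_k[(1-\chi)n_a]-2\pi\mathbf v^\perp_k+2\langle i\mathbf v\cdot\nabla Q_a,\zeta\rangle.$$

*Second term.* Its derivative is exactly $-2\langle i\dot a\cdot\nabla Q_a,\zeta\rangle$.

*Third term.* We use (19) and Lemma 5. The part containing $\zeta_t$ is $O(\sigma|\dot a|)=O(\sigma^2)$. The part containing $\dot\varphi$ is $O(\sigma^2)$ because $\langle Q_a,DQ_a\rangle=0$. Also $\langle i\mathbf v\cdot\nabla\varepsilon,\eta\zeta\rangle=O(\alpha\sigma)$ after integration by parts, and $2\langle qQ_a,\zeta\rangle=\int q\,\partial_k(\chi n_a)$. The derivative is therefore

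$$\simeq2\langle\varepsilon,L\zeta\rangle+\int q\,\partial_k(\chi n_a)+2\langle i(\dot a-\mathbf v)\cdot\nabla Q_a,\zeta\rangle.$$

Adding the three results gives

$$\dot M_k\simeq\int q\,\partial_kn_a-2\pi\mathbf v_k^\perp=-\partial_kH(a,t).\qquad∎$$

### 3.4 Proof of Theorem 1

Take $R=\alpha^{-3}$, and choose $r_1>1+\max_{\tau\le T}|A_\alpha|$ independently of the site. Then $|X-a|+|Y-a|\lesssim\sigma\sqrt\Lambda$.

Put $J=F-H(Y,t)$. The derivatives of $H$ in $a$ are $O(\alpha)$, so by Lemma 2

$$J=\mathcal E_V-U(a)+O(\alpha\sigma\sqrt\Lambda)\ge\tfrac c2\sigma^2-C\alpha^2\Lambda.$$

At $t=0$, Lemma 2 gives $\sigma\lesssim\alpha$ and hence $J\lesssim\alpha^2\Lambda$.

By Lemma 4,

$$\dot J=2\pi\dot v(X_1-Y_1)-\nabla H(Y,t)\cdot\dot Y+O(\alpha^3).$$

We use Lemma 6, the bound $|\dot v|\lesssim\alpha^2$, and the identity $\nabla H\cdot\nabla H^\perp=0$. They give

$$\dot J\lesssim\alpha\sigma^2+\alpha^2\sigma\sqrt\Lambda+\alpha^3\lesssim\alpha(J+C'\alpha^2\Lambda).$$

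Gronwall's inequality yields $J\lesssim\alpha^2\Lambda$ for $\tau\le T$. This proves the second and third estimates of the theorem.

Lemma 6 now shows that $Y$ solves (14), in the variable $\tau$, with error $O(\alpha\Lambda)$. A second use of Gronwall's inequality gives the first estimate. These bounds keep $\delta$ small and $|a|<r_1$, so by continuity the decomposition persists up to $\tau=T$. ∎

## 4 Critical Depinning Velocity

Consider any sequence of sites with $\alpha\to0$ and $w\to w_*<\infty$, and evaluate $N$, $K_{\rm s}$ and $K_{\rm m}$ at $w_*$.

We call the vortex *held* if there are $c,C>0$ such that, for all small $\alpha$, we have $|a(t)|\le C$ and $\delta\le C\sqrt\alpha$ for $0\le t\le e^{c/\alpha}$. We call it *depinned* if for every $r$ there is a $T$ such that $|a|>r$ at $\tau=T$ for all small $\alpha$.

**Theorem 2.** *We have $0<K_{\rm s}<K_{\rm m}$, and the following hold.*

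1. *Under the sudden protocol, the vortex is held if $u_f<K_{\rm s}$ and depinned if $u_f>K_{\rm s}$.*
2. *If $u_f>K_{\rm m}$, the vortex is depinned under every protocol. If $u_f<K_{\rm m}$, it is held under some smooth protocol with $u(0)=0$.*

*The two critical velocities are therefore $v_{\rm s,m}=(\alpha/2\pi)K_{\rm s,m}\,[1+o(1)]$.*

We first record some properties of $N$. Since $n$ increases and $p_w$ decreases with radius, reflection in the line $x_1=0$ shows that $N'(r)>0$ for $r>0$. Also $2N''(0)=-\int\nabla p_w\cdot\nabla n>0$. For $w=0$ both facts follow from $\rho'>0$. So $k=N'(r)/r$ is a smooth positive function on the plane.

The chord slope $S(r)=[N(r)-N(0)]/r$ vanishes at $0$ and at infinity, so it attains its maximum. It is the average of $N'$ over $[0,r]$, and $N'(0)=0$. Hence $0<K_{\rm s}<K_{\rm m}$.

By Theorem 1 and Lemma 1, $a$ converges on bounded intervals of $\tau$ to the solution of

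$$A_1'=k(A)A_2,\qquad A_2'=-u-k(A)A_1,\qquad A(0)=0.\tag{21}$$

### 4.1 The Energy Barrier

**Lemma 7.** *The vortex is held if, for some $r_0>|A(\tau_f)|$,*

$$N(A(\tau_f))+u_fA_1(\tau_f)<N(r_0)-u_fr_0.\tag{22}$$

*Proof.* Theorem 1 covers times up to $t_f=2\pi\tau_f/\alpha$. After that, $v$ is constant. Apply Lemma 4 with $R=e^{2c/\alpha}$, where $c\le\frac12$ will be chosen below. Then $F$ changes by $O(e^{-c/\alpha})$ up to time $e^{c/\alpha}$.

At $t_f$, Theorem 1 gives $F\le H(a(t_f))+o(\alpha)$. At later times, Lemmas 2 and 4 give

$$F\ge H(a)+c_1\sigma^2-C\alpha\sigma\sqrt{\ln R}-C\alpha^2\ge H(a)+\tfrac{c_1}2\sigma^2-C_1c\,\alpha-C\alpha^2,$$

where $c_1$ and $C_1$ do not depend on $c$. Therefore

$$H(a(t))+\tfrac{c_1}2\sigma^2\le H(a(t_f))+C_1c\,\alpha+o(\alpha).$$

On the circle $|a|=r_0$ we have $H/\alpha\ge N(r_0)-u_fr_0+o(1)$. Choose $c$ so that $C_1c$ is less than the gap in (22). Then $a$ cannot reach this circle, and $\sigma^2\lesssim\alpha$. The decomposition therefore persists up to time $e^{c/\alpha}$. ∎

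### 4.2 Suddenly Imposed Flow

If $u_f<K_{\rm s}$, choose $r_0$ with $S(r_0)>u_f$. This is condition (22) with $\tau_f=0$, so the vortex is held.

Now let $u_f>K_{\rm s}$, and write $r=|A|$. Equation (21) conserves $N(A)+u_fA_1$ and gives $rr'=-u_fA_2$. Since $A_2<0$ for small $\tau>0$, it follows that

$$A_1=-\frac{N(r)-N(0)}{u_f},\qquad r'=\sqrt{u_f^2-S(r)^2}\ge\sqrt{u_f^2-K_{\rm s}^2}.\tag{23}$$

So $r\to\infty$, which proves part 1 of Theorem 2.

Equation (23) also gives the trajectory. The vortex is deflected to the left and then leaves parallel to the flow, with lateral offset $[1-N(0)]/u_f$. This is the type of path seen in [1].

The landscape also shows why comparing a pinned and a free vortex does not locate the threshold in this regime. To leading order their energy difference is the binding energy $\alpha[1-N(0)]$, which is positive and independent of $v$. The flow acts through the Magnus term $2\pi va_1$, which is unbounded below. A pinned vortex is therefore only metastable, and the threshold is set by the barrier.

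### 4.3 Quasiadiabatic Acceleration

If $u_f>K_{\rm m}$, then $A_2'\le K_{\rm m}-u_f<0$ for $\tau\ge\tau_f$. The vortex is depinned whatever the earlier protocol.

If $u_f<K_{\rm m}$, choose $r_0$ with $N'(r_0)>u_f$. The function $N(r)-u_fr$ has negative slope at $0$ and positive slope at $r_0$. Its minimum on $[0,r_0]$ is thus attained at an interior point $r_*$, where $N'(r_*)=u_f$. Condition (22) holds if $A(\tau_f)=(-r_*,0)$.

To reach this point, let $s$ be a smooth step from $0$ to $1$ on $[0,1]$, flat at both ends, and prescribe $A_1=-r_*s(\tau/\tau_f)$. Since $k>0$, for large $\tau_f$ the equation $k(A)A_2=A_1'$ has a smooth solution $A_2=O(1/\tau_f)$. Define $u=-k(A)A_1-A_2'$. Then (21) holds exactly, with $u(0)=0$, $u(\tau_f)=u_f$ and $A(\tau_f)=(-r_*,0)$. Lemma 7 completes the proof of Theorem 2. ∎

A slow linear ramp $u=\lambda\tau$, as used in [1], also holds the vortex, provided $N''>0$ on $[0,r_*]$. To see this, define $r(\tau)$ by $N'(r)=\lambda\tau$ and put $P=(-r,-r'/k(r))$. This curve solves (21) with error $O(\lambda^2)$, and the Hessian of $N$ is positive definite near it. The quantity

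$$\beta=N(A)-N(P)-\nabla N(P)\cdot(A-P)$$

is then comparable to $|A-P|^2$. It satisfies $\beta(0)=O(\lambda^2)$ and $\beta'\lesssim\lambda\beta+\lambda^2\sqrt\beta$. Hence $|A-P|=O(\lambda)$ throughout the ramp. For small $\lambda$, Lemma 7 applies with $r_0$ slightly above $r_*$.

### 4.4 Phase Diagram of the Depinning Velocity

It remains to express $\alpha$ in terms of $V_0$ and $w$. Put

$$\frac1{\alpha_*}=\frac1{\pi V_0w^2}+\Gamma,\qquad\Gamma=\langle p_w,G*p_w\rangle=\frac{e^{2w^2}E_1(2w^2)}{2\pi},$$

where $\Gamma$ is evaluated by Fourier transform.

**Proposition 3.** *Suppose that $w\to w_*>0$ and $V_0\to0$, or that $w\to0$ and $\ln\ln(3+V_0)=o(\ln w^{-1})$. Then $\alpha\to0$ and $\alpha/\alpha_*\to1$. Consequently (3) holds.*

*Proof.* For $w_*>0$, the trial function $h=0$ gives $\alpha\le\pi V_0w^2=\alpha_*[1+o(1)]$.

For $w\to0$, put $b^2=w^2\ln[(1+V_0w^2)/w]$. The hypothesis gives $\ln b\sim\ln w$, and $\Gamma\sim\pi^{-1}\ln w^{-1}$. Take $h=s\min(1,\ln r/\ln b)$ for $r<1$ and $h=0$ outside, with $0\le s\le1$. Its energy is at most

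$$[1+o(1)]\,s^2/\Gamma+\pi V_0w^2(1-s)^2+\pi V_0w^2e^{-b^2/w^2}.$$

The last term is at most $\pi w\min(1,V_0w^2)=o(\alpha_*)$. Minimizing over $s$ gives $\alpha\le\alpha_*[1+o(1)]$. In both cases $\alpha\to0$.

Conversely, take the minimizer $h$ and put $\bar h=\int p_wh$. By Lemma 1 and the Cauchy–Schwarz and Jensen inequalities,

$$\alpha+O(\alpha^3)\ge\int\tfrac12|\nabla h|^2+2h^2+V(1-h)^2\ge\frac{\bar h^2}{\Gamma}+\pi V_0w^2(1-\bar h)^2\ge\alpha_*.$$

Since $K_{\rm s,m}$ are continuous in $w$, Theorem 2 gives (3). ∎

Three limits show how the result differs from an extrapolation of the fit (1).

**Low sites.** As $V_0\to0$ at fixed $w$,

$$v_{\rm s,m}/V_0\to\tfrac12w^2K_{\rm s,m}(w).$$

This vanishes like $w^2$ as $w\to0$, whereas (1) tends to a positive limit.

**Narrow, high sites.** In the second case of Proposition 3, if $V_0w^2\ln w^{-1}\to\infty$, then

$$v_{\rm s}\sim\frac{\max_r n(r)/r}{2\ln w^{-1}},\qquad v_{\rm m}\sim\frac{\max_rn'(r)}{2\ln w^{-1}}.$$

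The height drops out, whereas (1) continues to grow like $\ln V_0$.

**Low, wide sites.** We split the integral $\nabla N(a)=-\int(1-n(y))\nabla p_w(a-y)\,dy$ at $|y|=w$. The outer part is $O(w^{-3})$. Replacing $\nabla p_w(a-y)$ by $\nabla p_w(a)$ in the inner part also costs $O(w^{-3})$. Since $\int_{B_w}(1-n)=\pi\ln w+O(1)$,

$$\nabla N=-\pi\ln w\,\nabla p_w+O(w^{-3})$$

uniformly in $a$. Therefore, as $w\to\infty$,

$$\lim_{V_0\to0}\frac{v_{\rm s}}{V_0}=\frac{c_{\rm s}\ln w+O(1)}{2w},\qquad\lim_{V_0\to0}\frac{v_{\rm m}}{V_0}=\frac{\sqrt{2/e}\,\ln w+O(1)}{2w},$$

where $c_{\rm s}=\max_{s>0}(1-e^{-s^2})/s\approx0.638$. The ratio of the two thresholds tends to $c_{\rm s}\sqrt{e/2}\approx0.744$.

The limiting ratios $v_{\rm s,m}/V_0$ thus vanish both for small and for large $w$. A low site has an optimal width, and the monotonic growth in (1) does not extend to all widths.

## 5 Conclusion

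We have derived the depinning velocity of a vortex of finite core size from the time-dependent Gross–Pitaevskii equation, with sound emission accounted for in the error bounds. To leading order it is the energy of the site, divided by $2\pi$, times a slope of the smoothed core profile. A sudden flow selects the steepest chord from the centre, and an optimal acceleration selects the steepest tangent. The dependence on protocol observed in [1] is therefore a leading-order effect for small sites, and it is present without damping.

The results are asymptotic in $\alpha$. They give no error bound in the window simulated in [1], where $\alpha$ is not small, and they do not contradict the fit (1) there. We have not treated damping, finite containers, or velocities exactly at threshold. Escape is proved to every fixed distance, and trapping up to time $e^{c/\alpha}$. The latter limit comes from the term $\alpha^2\ln R$ in the energy balance, which reflects the logarithmically divergent inertia of a vortex in a compressible fluid [20]. Extending the trapping to all times would require control of the outgoing sound.
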